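\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cost}{cost}

\title{Bipartite swapping in antiferromagnetic graphs via Clifford algebras}
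\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric nonnegative matrix $G$ is \emph{antiferromagnetic} if at most one of its eigenvalues is positive. Lee, Oh and Seo proved that $\hom(H,G)^2\le\hom(H\times K_2,G)$ for all such $G$ whenever $H$ arises from a bipartite graph by replacing vertices with cliques.

We extend their theorem to every graph $H$ in the form
\[
\hom(H,G)^2\le 4^{\tau(H)}\hom(H\times K_2,G).
\]
Here $\tau(H)$ is at most the number of edges whose removal makes $H$ bipartite, and it vanishes if $H$ arises from a bipartite graph by replacing vertices with cliques or odd cycles. The factor is best possible for every value of $\tau(H)$. For proper colourings, we determine exactly which graphs may replace the vertices: the class of graphs that satisfy Zhao's inequality for at most $q$ colours is closed under substitution into bipartite graphs. Finally, we show that the worst factor over all $n$-vertex graphs and all antiferromagnetic $G$ lies between $e^{\Omega(n\log n)}$ and $e^{O(n^{3/2})}$.
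\end{abstract}

\section{Introduction}

Let $H$ be a simple graph and let $G$ be a \emph{weighted graph}, i.e., a symmetric nonnegative matrix indexed by a finite set $V(G)$. The weighted number of homomorphisms from $H$ to $G$ is
\[
\hom(H,G)=\sum_{\sigma\colon V(H)\to V(G)}\ \prod_{uv\in E(H)}G(\sigma_u,\sigma_v).
\]
It counts proper $q$-colourings if $G=K_q$, and independent sets if $G$ is an edge with one loop.

Upper bounds on $\hom(H,G)$ are usually easier to obtain for bipartite $H$. Kahn~\cite{Kahn} showed that $K_{d,d}$ maximises the normalised number of independent sets amongst $d$-regular bipartite graphs. More generally, by Sah, Sawhney, Stoner and Zhao~\cite[Theorem~1.9]{SSSZ},
\begin{equation}\label{eq:SSSZ}
\hom(H,G)\le\hom(K_{d,d},G)^{v(H)/(2d)}
\end{equation}
for every $G$ and every triangle-free $d$-regular $H$. Zhao~\cite{Zhao10} removed the bipartiteness assumption from Kahn's theorem by proving the \emph{bipartite swapping} inequality
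\begin{equation}\label{eq:swap}
\hom(H,G)^2\le\hom(H\times K_2,G)
\end{equation}
for independent sets, where $H\times K_2$ is the bipartite double cover of $H$. In~\cite{Zhao11} he conjectured \eqref{eq:swap} for $G=K_q$ and proved it when $q$ is large in terms of $H$.

Both of these targets are \emph{antiferromagnetic}: they have at most one positive eigenvalue, counted with multiplicity. Lee, Oh and Seo~\cite{LOS} proved \eqref{eq:swap} for all antiferromagnetic $G$ and a special class of graphs $H$. For a class $\HH$ of graphs, an \emph{$\HH$-blow-up} of a graph $F$ is formed by substituting a member of $\HH$, called a \emph{block}, for each vertex of $F$, and joining two blocks completely when the corresponding vertices are adjacent.

\begin{theorem}[Theorems~1.6 and~1.4 in~\cite{LOS}]\label{thm:LOS}
Let $H$ be an $\HH$-blow-up of a bipartite graph. Then \eqref{eq:swap} holds in each of the following cases:
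\begin{enumerate}
\item $\HH$ is the class of complete graphs and $G$ is antiferromagnetic;
\item $\HH$ is the class of complete multipartite graphs, paths and even cycles, and $G=K_q$.
\end{enumerate}
\end{theorem}

They conjectured in~\cite[Conjecture~7.2]{LOS} that \eqref{eq:swap} holds for all $H$ and all antiferromagnetic $G$. Lee and Seo~\cite{LS} have since shown that cliques minimise the normalised homomorphism count in every antiferromagnetic graph. This gives another proof of \eqref{eq:swap} for complete graphs $H$, but it provides no upper bound on $\hom(H,G)$ in general.

Our first main result extends Theorem~\ref{thm:LOS}(1) to all graphs. Let $\K^+$ be the class of complete graphs and odd cycles. Let $\tau(H)$ be the least $k$ with the following property: $H$ is a $\K^+$-blow-up of some graph, and the blocks can be coloured with two colours so that exactly $k$ edges of $H$ join distinct blocks of the same colour. Thus $\tau(H)=0$ if and only if $H$ is a $\K^+$-blow-up of a bipartite graph. Taking one-vertex blocks shows that $\tau(H)$ never exceeds the number of edges that must be removed to make $H$ bipartite.

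\begin{theorem}\label{thm:main}
For every graph $H$ and every antiferromagnetic graph $G$,
\begin{equation}\label{eq:main}
\hom(H,G)^2\le4^{\tau(H)}\hom(H\times K_2,G).
\end{equation}
Moreover, for all $k\ge0$ and $\varepsilon>0$ there are a graph $H$ with $\tau(H)=k$ and an antiferromagnetic graph $G$ such that $\hom(H,G)^2>(4^k-\varepsilon)\hom(H\times K_2,G)$.
\end{theorem}

The case $\tau(H)=0$ already contains Theorem~\ref{thm:LOS}(1) and allows odd cycles as further blocks. The second assertion shows that \cite[Conjecture~7.2]{LOS} needs a correcting factor, and that \eqref{eq:main} gives the best one in terms of $\tau(H)$. The factor does not depend on $G$, which is impossible for general targets: if $H$ is connected and not bipartite, then replacing $G$ by $m$ disjoint copies multiplies the ratio of the two sides of \eqref{eq:swap} by $m$. By applying \eqref{eq:SSSZ} to $H\times K_2$, we also see that \eqref{eq:SSSZ} holds up to a factor $2^{\tau(H)}$ for all $d$-regular $H$ and antiferromagnetic $G$.

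\medskip

Our second main result finds the largest class of blocks for which Theorem~\ref{thm:LOS}(2) holds. Let $\Z_q$ be the class of graphs $H$ that satisfy \eqref{eq:swap} for each of $G=K_1,\dots,K_q$. Every block is itself a blow-up of the bipartite graph $K_1$, so the blocks must lie in $\bigcap_q\Z_q$. This necessary condition is sufficient.

\begin{theorem}\label{thm:col}
Every $\Z_q$-blow-up of a bipartite graph belongs to $\Z_q$. In particular, if each block is a bipartite graph, a cycle, a chordal graph or a cograph, then the blow-up satisfies \eqref{eq:swap} for $G=K_q$ and every $q$.
\end{theorem}

Cographs are the graphs built from single vertices by disjoint unions and joins, so they include the complete multipartite graphs. The proof also characterises the graphs that are cross-bipartite swapping in $K_q$, as asked in~\cite[Question~7.3]{LOS}: they are exactly the members of $\Z_q$.

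\medskip

For dense graphs $\tau(H)$ can be quadratic in $v(H)$, and then \eqref{eq:main} can be improved. Let
\[
\Lambda(H):=\sup_G\frac{\hom(H,G)^2}{\hom(H\times K_2,G)},
\]
where $G$ ranges over the antiferromagnetic graphs with $\hom(H,G)>0$. Write $d_v$ for the degree of $v$.

\begin{theorem}\label{thm:dense}
There is an absolute constant $C$ such that every graph $H$ satisfies
\[
\Lambda(H)\le\exp\Bigl(C\sum_{v\in V(H)}\sqrt{d_v}\Bigr).
\]
On the other hand, $\Lambda(K_{r,2r,3r})\ge n^{n/50}$ for all sufficiently large $n=6r$.
\end{theorem}

Thus \eqref{eq:swap} does not hold even up to a constant factor per vertex, and the complete multipartite blocks in Theorem~\ref{thm:LOS}(2) cannot be allowed for general antiferromagnetic $G$. We do not close the gap between the two bounds in Theorem~\ref{thm:dense}.

The main idea is that an antiferromagnetic matrix is, after scaling, a matrix of squared Euclidean distances. Clifford matrices give it an entrywise square root that behaves like a matrix of rank two, however large $G$ is. A trace inequality then shows that crossing an edge between two copies of $H$ loses a factor of at most $2\cdot2$. For the edges inside clique blocks we use the Lorentzian inequality of~\cite{LOS}.

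Section~\ref{sec:prelim} collects the basic facts. In Section~\ref{sec:rank} we prove \eqref{eq:main}, and in Section~\ref{sec:lower} we give both lower bound constructions. Theorem~\ref{thm:col} is proved in Section~\ref{sec:col}, and the upper bound in Theorem~\ref{thm:dense} in Section~\ref{sec:entropy}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\Omega=V(G)$, and $N(v)$ is the neighbourhood of $v$. Norms of vectors are Euclidean and logarithms are natural. The letters $c$ and $C$, without subscripts, denote positive absolute constants that may change from line to line.

\paragraph{Antiferromagnetic graphs.}
We use the following standard description.

\begin{lemma}\label{lem:rep}
A matrix $G$ is antiferromagnetic if and only if there are numbers $c_x\ge0$ and vectors $z_x$ with $\|z_x\|\le1$ such that $G(x,y)=c_xc_y(1-\langle z_x,z_y\rangle)$. In this case there are also vectors $p_x,q_x$ with
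\begin{equation}\label{eq:dist}
G(x,y)=c_xc_y\|p_x-q_y\|^2\qquad\text{for all }x,y\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
A matrix of the given form is nonnegative, and it is a matrix of rank at most one minus a positive semidefinite matrix. So it is antiferromagnetic.

Conversely, the largest eigenvalue of $G$ has a nonnegative eigenvector, and the other eigenvalues are nonpositive. The spectral decomposition therefore gives $G(x,y)=c_xc_y-\langle w_x,w_y\rangle$ with $c_x\ge0$. As $G(x,x)\ge0$, we can write $w_x=c_xz_x$ with $\|z_x\|\le1$. For \eqref{eq:dist}, put $h_x=(1-\|z_x\|^2)^{1/2}$, $p_x=(z_x,h_x,0)/\sqrt2$ and $q_x=(z_x,0,h_x)/\sqrt2$.
\end{proof}

\paragraph{Two-lifts.}
For $S\subseteq E(H)$, let $H^S$ be the following graph on $V(H)\times[2]$. An edge $uv\notin S$ gives the edges $(u,1)(v,1)$ and $(u,2)(v,2)$, and an edge $uv\in S$ gives $(u,1)(v,2)$ and $(u,2)(v,1)$. So $H^\emptyset$ consists of two copies of $H$, and $H^{E(H)}=H\times K_2$. Moreover,
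\begin{equation}\label{eq:switch}
H^S\cong H\times K_2\quad\text{if $S$ is the set of monochromatic edges of a $2$-colouring of $V(H)$.}
\end{equation}
The isomorphism exchanges $(v,1)$ and $(v,2)$ for all $v$ in one colour class.

\paragraph{Cross-bipartite swapping.}
Let $\ba,\bb\in\RR_{\ge0}^\Omega$. For a graph $J$, let $Z_J(\ba)$ be the sum that defines $\hom(J,G)$, with an extra factor $\ba(\sigma_v)$ for each vertex $v$. Define $Z_{J\times K_2}(\ba,\bb)$ in the same way, using $\ba$ on $V(J)\times\{1\}$ and $\bb$ on $V(J)\times\{2\}$. As in~\cite{LOS}, $J$ is \emph{weighted cross-bipartite swapping} in $G$ if
\begin{equation}\label{eq:cross}
Z_J(\ba)\,Z_J(\bb)\le Z_{J\times K_2}(\ba,\bb)
\end{equation}
for all $\ba,\bb$. If $G$ has entries in $\{0,1\}$ and \eqref{eq:cross} holds for all $\{0,1\}$-vectors, then $J$ is \emph{cross-bipartite swapping} in $G$. In either case we call $J$ \emph{admissible} for $G$.

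\begin{theorem}[Theorem~4.3 in~\cite{LOS}]\label{thm:clique}
Every complete graph is weighted cross-bipartite swapping in every antiferromagnetic graph.
\end{theorem}

The case of $K_2$ says that $(\ba^TG\ba)(\bb^TG\bb)\le(\ba^TG\bb)^2$. With it, the spectral proof of \eqref{eq:swap} for odd cycles mentioned in~\cite[Section~7]{LOS} extends to two weight vectors.

\begin{lemma}\label{lem:odd}
Every odd cycle is weighted cross-bipartite swapping in every antiferromagnetic graph.
\end{lemma}

\begin{proof}
Let $J$ be a cycle of odd length $\ell$. Let $A$ and $B$ be the diagonal matrices with entries $\sqrt{\ba(x)}$ and $\sqrt{\bb(x)}$. The matrices $AGA$ and $BGB$ are antiferromagnetic by Lemma~\ref{lem:rep}. Let $\alpha$ and $\beta$ be their largest eigenvalues, with nonnegative unit eigenvectors $f$ and $g$. As $\ell$ is odd, $Z_J(\ba)=\tr\bigl((AGA)^\ell\bigr)\le\alpha^\ell$, and likewise $Z_J(\bb)\le\beta^\ell$. Put $M=AGB$. Since $J\times K_2$ is a cycle of length $2\ell$,
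\[
Z_{J\times K_2}(\ba,\bb)=\tr\bigl((MM^T)^\ell\bigr)\ge(f^TMg)^{2\ell}\ge(\alpha\beta)^\ell,
\]
where the last step is the $K_2$ case of Theorem~\ref{thm:clique} for $Af$ and $Bg$.
\end{proof}

The next lemma is the argument of~\cite[Lemma~5.2]{LOS}, started from a lift of $F$ other than the trivial one.

\begin{lemma}\label{lem:blocks}
Let $H$ be a blow-up of a graph $F$ whose blocks are admissible for $G$. Colour the blocks with two colours, and let $S$ be the set of edges of $H$ that join distinct blocks of the same colour. Then $\hom(H^S,G)\le\hom(H\times K_2,G)$.
\end{lemma}

\begin{proof}
Add the edge sets of the blocks to $S$, one block at a time. Suppose that the next block $J$ has vertex set $U$. In the current lift, a vertex outside $U\times[2]$ is adjacent to all or none of $U\times\{1\}$, and to all or none of $U\times\{2\}$. Fix the images of all the outside vertices. The edges leaving $U\times[2]$ then put one weight vector $\ba$ on every vertex of $U\times\{1\}$ and one weight vector $\bb$ on every vertex of $U\times\{2\}$. These are $\{0,1\}$-vectors if $G$ is a $\{0,1\}$-matrix.

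The sum over the images of $U\times[2]$ is $Z_J(\ba)Z_J(\bb)$ before $E(J)$ is added, and $Z_{J\times K_2}(\ba,\bb)$ afterwards. So the number of homomorphisms does not decrease. The final lift is $H\times K_2$ by \eqref{eq:switch}.
\end{proof}

\section{Block rank of antiferromagnetic graphs}\label{sec:rank}

We say that a nonnegative matrix $W$ has \emph{block rank at most $\rho$} if, for some $D\ge1$, there is a real matrix $B$ made of $D\times D$ submatrices $B_{xy}$, one for each entry of $W$, such that
\[
B_{xy}^TB_{xy}=W(x,y)\,I_D\quad\text{for all }x,y,\qquad\text{and}\qquad\rank B\le\rho D.
\]
This combines the phaseless rank studied by Goucha and Gouveia~\cite{GG} with the normalisation used in the fractional Haemers bound; see~\cite{BC}.

Repeating or deleting rows and columns, or multiplying them by nonnegative numbers, does not increase the block rank. If $W$ and $W'$ have block ranks at most $\rho$ and $\rho'$, then their entrywise product has block rank at most $\rho\rho'$, because the matrices $B_{xy}\otimes B'_{xy}$ form a submatrix of $B\otimes B'$.

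Clifford matrices are a well-known way of turning vectors into operators; see~\cite{PSVW} for an application to the Lorentz cone. Here they give a bound that does not depend on the dimension.

\begin{lemma}\label{lem:clifford}
For any finite families of points $p_x,q_y\in\RR^m$, the matrix $W(x,y)=\|p_x-q_y\|^2$ has block rank at most $2$. Hence so does every antiferromagnetic graph.
\end{lemma}

\begin{proof}
For $j\in[m]$, let
\[
\gamma_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(m-j)}.
\]
These matrices have order $D=2^m$, are symmetric, square to $I_D$ and pairwise anticommute. So the linear map $\gamma(z)=\sum_jz_j\gamma_j$ satisfies $\gamma(z)^T\gamma(z)=\|z\|^2I_D$. Put
\[
B_{xy}=\gamma(p_x-q_y)=\begin{pmatrix}\gamma(p_x)&-I_D\end{pmatrix}\begin{pmatrix}I_D\\ \gamma(q_y)\end{pmatrix}.
\]
This factorisation gives $\rank B\le2D$. The last assertion follows from \eqref{eq:dist}.
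\end{proof}

We need two consequences of small block rank. The second, which is used only in Section~\ref{sec:entropy}, is the analogue of a bound of Lee, Wei and de Wolf~\cite[Theorem~24]{LWW} for positive semidefinite rank.

\begin{lemma}\label{lem:trace}
Let $W$ have block rank at most $\rho$.
\begin{enumerate}
\item If $W$ is square, then $\bigl(\sum_x\sqrt{W(x,x)}\bigr)^2\le\rho\sum_{x,y}W(x,y)$.
\item If every column of $W$ sums to $1$, then $\sum_x\max_yW(x,y)\le\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $B_{xx}$ is $\sqrt{W(x,x)}$ times an orthogonal matrix. For each $x$, multiply all the $B_{xy}$ on the left by the inverse of that orthogonal matrix. We may thus assume that $B_{xx}=\sqrt{W(x,x)}\,I_D$. Let $P$ be the orthogonal projection onto the column space of $B$, so that $\tr P\le\rho D$. By the Cauchy--Schwarz inequality,
\[
D^2\Bigl(\sum_x\sqrt{W(x,x)}\Bigr)^2=\bigl(\tr(PB)\bigr)^2\le\tr(P)\tr(B^TB)\le\rho D^2\sum_{x,y}W(x,y).
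\]

(2) Again let $P$ be the orthogonal projection onto the column space of $B$. Let $B_y$ consist of the $D$ columns of $B$ that belong to $y$. Then $B_y^TB_y=I_D$, so $B_yB_y^T$ is the orthogonal projection onto a subspace of the column space. Hence $P-B_yB_y^T$ is positive semidefinite, which gives $D\,W(x,y)\le\tr P_{xx}$. Maximise over $y$ and sum over $x$.
\end{proof}

We can now compare $H$ with any of its two-lifts. The argument is a weighted form of the fooling set bound of Dietzfelbinger, Hromkovi\v{c} and Schnitger~\cite{DHS}.

\begin{theorem}\label{thm:lift}
For every graph $H$, every $S\subseteq E(H)$ and every antiferromagnetic graph $G$,
\[
\hom(H,G)^2\le4^{|S|}\hom(H^S,G).
\]
\end{theorem}

\begin{proof}
For $\sigma,\sigma'\colon V(H)\to\Omega$, put $w(\sigma)=\prod_{uv\in E(H)\setminus S}G(\sigma_u,\sigma_v)$ and
\[
W(\sigma,\sigma')=w(\sigma)\,w(\sigma')\prod_{uv\in S}G(\sigma_u,\sigma'_v)\,G(\sigma_v,\sigma'_u).
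\]
Each of the $2|S|$ factors in the product, viewed as a matrix indexed by $(\sigma,\sigma')$, is obtained from $G$ by repeating rows and columns. So $W$ has block rank at most $2^{2|S|}$ by Lemma~\ref{lem:clifford}. Since
\[
\sum_\sigma\sqrt{W(\sigma,\sigma)}=\hom(H,G)\qquad\text{and}\qquad\sum_{\sigma,\sigma'}W(\sigma,\sigma')=\hom(H^S,G),
\]
Lemma~\ref{lem:trace}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Take blocks and a colouring as in the definition of $\tau(H)$, and let $S$ consist of the $\tau(H)$ edges between distinct blocks of the same colour. The blocks are admissible by Theorem~\ref{thm:clique} and Lemma~\ref{lem:odd}. Apply Theorem~\ref{thm:lift} and then Lemma~\ref{lem:blocks}.
\end{proof}

\section{Lower bounds from degree-dependent lists}\label{sec:lower}

Both constructions use the fact that antiferromagnetic graphs can distinguish vertices of different degrees. Suppose that a list $L_j\subseteq\Omega$ is given for each degree $j$ occurring in $H$. For $J\in\{H,H\times K_2\}$, let $\hom_L(J,G)$ be the part of the sum $\hom(J,G)$ in which $\sigma_v\in L_{d_v}$ for every vertex $v$.

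\begin{lemma}\label{lem:lists}
If $G$ is antiferromagnetic and $\hom_L(H,G)>0$, then
\[
\Lambda(H)\ge\frac{\hom_L(H,G)^2}{\hom_L(H\times K_2,G)}.
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the maximum degree of $H$ and let $t$ be a positive integer. The vertices of $G_t$ are the triples $(j,x,i)$, where $j$ is a degree of $H$, $x\in L_j$ and $i\in[t^{\Delta^2-j^2}]$. Put
\[
G_t\bigl((j,x,i),(j',y,i')\bigr)=t^{2j+2j'}G(x,y).
\]
Then $G_t$ is antiferromagnetic by Lemma~\ref{lem:rep}. In $\hom(J,G_t)$, sum over the third coordinates first. A vertex of degree $d$ with first coordinate $j$ then contributes the factor
\[
t^{\Delta^2-j^2+2jd}=t^{\Delta^2+d^2}\,t^{-(j-d)^2}.
\]
Hence $\hom(J,G_t)/\prod_{v\in V(J)}t^{\Delta^2+d_v^2}$ tends to $\hom_L(J,G)$ as $t\to\infty$. The normalising factor for $H\times K_2$ is the square of that for $H$, and the lemma follows.
\end{proof}

\subsection{Optimality of the constant four}

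\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:main}]
For $k=0$, take $H=G=K_2$. For $r\ge2$, let $H_r$ be the blow-up of the $7$-cycle by independent sets $V_0,\dots,V_6$ of sizes $1,r,2r,3r,4r,5r,1$. The degrees in these sets are
\[
r+1,\quad2r+1,\quad4r,\quad6r,\quad8r,\quad4r+1,\quad5r+1,
\]
which are distinct. Write $V_0=\{u\}$ and $V_6=\{v\}$. If $V_i$ is coloured by the parity of $i$, then $uv$ is the only monochromatic edge. So $\tau(H_r)\le1$ and $H_r\times K_2\cong H_r^{\{uv\}}$.

Fix a positive integer $M$ and let $e_1,\dots,e_M$ be orthonormal vectors. For $0\le i\le6$ and $\ell\in[M]$, let
\[
z_{(i,\ell)}=\bigl(\cos\tfrac{5\pi i}{6},\sin\tfrac{5\pi i}{6}\bigr)\otimes e_\ell.
\]
The graph $G(x,y)=1-\langle z_x,z_y\rangle$ is antiferromagnetic. Give $V_i$ the list $\{i\}\times[M]$. A map that respects the lists is then a labelling $\ell\colon V(H_r)\to[M]$. An edge whose ends have different labels has weight $1$. If the labels agree, then $uv$ has weight $2$ and any other edge has weight $1+\kappa$, where $\kappa=\sqrt3/2$.

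Let $\ell$ and $\ell'$ be independent random labellings, with probabilities proportional to their weights in $H_r-uv$. Then
\begin{equation}\label{eq:potts}
\frac{\hom_L(H_r,G)^2}{\hom_L(H_r\times K_2,G)}=\frac{\bigl(1+\PP(\ell_u=\ell_v)\bigr)^2}{\EE\bigl[(1+\one[\ell_u=\ell'_v])(1+\one[\ell'_u=\ell_v])\bigr]}.
\end{equation}
Expanding the product of the factors $1+\kappa\one[\ell_x=\ell_y]$ gives the random-cluster description of $\ell$; see~\cite{Grimmett}. That is, one chooses an edge set $A$ with probability proportional to $\kappa^{|A|}M^{m(A)}$, where $m(A)$ is the number of components, and labels each component uniformly at random. Given the states of all the other edges, an edge lies in $A$ with probability at least $\pi_0=\kappa/(\kappa+M)$. There are $r$ edge-disjoint paths of length $6$ from $u$ to $v$, so
\[
\PP(\ell_u\ne\ell_v)\le(1-\pi_0^6)^r.
\]
Also, $\ell_u$ and $\ell'_u$ are independent and uniform. As $r\to\infty$, the ratio \eqref{eq:potts} therefore tends to $4/(1+3/M)$. Since $M$ is arbitrary, Lemma~\ref{lem:lists} and \eqref{eq:main} give $\Lambda(H_r)\to4$.

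Now let $k\ge1$ and assume that $\varepsilon<1$. Let $H$ consist of $k$ disjoint copies of $H_r$. For large $r$ we have $\Lambda(H)=\Lambda(H_r)^k>4^k-\varepsilon>4^{k-1}$. Clearly $\tau(H)\le k$, and \eqref{eq:main} forces $\tau(H)=k$.
\end{proof}

\subsection{Complete tripartite graphs}

The next construction places linearly many independent critical Ising models inside one antiferromagnetic graph.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dense}]
Let $H=K_{r,2r,3r}$, $r_i=ir$ and $s=\lfloor r/2\rfloor$. On $\Omega=[3]\times\{\pm1\}^s$, define
\[
K\bigl((i,x),(j,y)\bigr)=\bigl(3\cdot\one[i=j]-1\bigr)\Bigl(\exp\frac{\langle x,y\rangle}{2\sqrt{r_ir_j}}-1\Bigr).
\]
By the Schur product theorem and the exponential series, $K$ is positive semidefinite. Its diagonal entries are at most $2(e^{1/4}-1)<1$. So the matrix $G$ with entries $1-K(\cdot,\cdot)$ is antiferromagnetic by Lemma~\ref{lem:rep}. For $i\ne j$, its entries are $\exp\bigl(\langle x,y\rangle/(2\sqrt{r_ir_j})\bigr)$.

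The three parts of $H$ have distinct degrees. Give the $i$th part the list $\{i\}\times\{\pm1\}^s$. The graph $H\times K_2$ is the blow-up of a $6$-cycle by independent sets of sizes $r_1,\dots,r_6$, where we now set $r_{i+3}=r_i$ for $i\in[3]$. Both list counts factorise over the $s$ coordinates, so Lemma~\ref{lem:lists} gives
\[
\Lambda(H)\ge\bigl(A_3^2/A_6\bigr)^s,\qquad\text{where}\quad A_t=\EE\exp\Bigl(\frac12\sum_{i=1}^tM_iM_{i+1}\Bigr).
\]
Here indices are taken modulo $t$, the $M_i$ are independent, and $\sqrt{r_i}\,M_i$ is a sum of $r_i$ independent uniform signs.

The possible values $m$ of $M_i$ are spaced $2/\sqrt{r_i}$ apart. For large $r$, Stirling's formula gives
\begin{align*}
\PP(M_i=m)&\le Cr^{-1/2}\exp(-m^2/2-cm^4/r)&&\text{for all possible }m,\\
\PP(M_i=m)&\ge cr^{-1/2}\exp(-m^2/2)&&\text{for all possible $m$ with }|m|\le2r^{1/4}.
\end{align*}
We combine these with the identity $\frac12\sum_im_im_{i+1}-\frac12\sum_im_i^2=-\frac14\sum_i(m_i-m_{i+1})^2$.

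For $A_3$, keep only the terms with $|m_1|\le r^{1/4}$ and $|m_2-m_1|,|m_3-m_1|\le1$. There are at least $cr^{3/4}\cdot r$ of them, and each is at least $cr^{-3/2}$. So $A_3\ge cr^{1/4}$. For $A_6$, summing over $m_6,m_5,\dots,m_1$ in this order gives
\[
A_6\le Cr^{-3}\sum_{m_1,\dots,m_6}e^{-cm_1^4/r}\prod_{i=1}^5e^{-(m_i-m_{i+1})^2/4}\le Cr^{-3}\,r^{5/2}\,r^{3/4}=Cr^{1/4}.
\]
Hence $\Lambda(H)\ge(cr^{1/4})^{\lfloor r/2\rfloor}=n^{(1/48-o(1))n}$.
\end{proof}

\section{Cross-bipartite swapping graphs for colourings}\label{sec:col}

Theorem~\ref{thm:col} rests on a correlation inequality that holds for every bipartite graph. It was proved for paths, even cycles and complete bipartite graphs in~\cite[Section~6]{LOS}. Our proof freezes all but two colours and expands what remains into clusters. This device goes back to Wang, Swendsen and Koteck\'y; see~\cite{FS,CL} for its use in correlation inequalities.

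\begin{lemma}\label{lem:bip}
Let $J$ be a bipartite graph with parts $L$ and $R$. Let $P(a,b)$ be the number of proper colourings of $J$ that use colours from $[a]$ on $L$ and colours from $[b]$ on $R$. Then, for $1\le a\le b$,
\[
P(a,a)\,P(b,b)\le P(a,b)\,P(b,a).
\]
\end{lemma}

\begin{proof}
We may assume that $a<b$. Since $b-k\ge\frac ba(a-k)\ge0$ for $0\le k\le a$,
\begin{equation}\label{eq:bip1}
P(b,a)=\sum_{\sigma\colon R\to[a]}\ \prod_{u\in L}\bigl(b-|\sigma(N(u))|\bigr)\ge(b/a)^{|L|}P(a,a).
\end{equation}
For $x\in\RR_{\ge0}^b$, consider the symmetric polynomial
\[
\Psi(x)=\sum_{\sigma\colon L\to[b]}\ \prod_{v\in R}\bigl(b-|\sigma(N(v))|\bigr)\prod_{u\in L}x_{\sigma_u}.
\]
We claim that $\Psi$ is nondecreasing in $|x_1-x_2|$ when $x_1+x_2$ and $x_3,\dots,x_b$ are fixed.

To see this, fix $U=\sigma^{-1}(\{1,2\})$ and the values of $\sigma$ on $L\setminus U$. If $N(v)\cap U$ is empty, then the factor of $v$ is a nonnegative constant. Otherwise it equals
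\[
\bigl(b-2-|\sigma(N(v)\setminus U)|\bigr)+\one[\sigma\text{ is constant on }N(v)\cap U],
\]
where the first term is a nonnegative constant. Expand the product over $v$. Each resulting product of indicators says that $\sigma$ is constant on the parts $U_1,\dots,U_t$ of some partition of $U$. Summing it over the maps $U\to\{1,2\}$, with their weights, gives $\prod_j\bigl(x_1^{|U_j|}+x_2^{|U_j|}\bigr)$. By convexity each factor is nondecreasing in $|x_1-x_2|$, and the claim follows.

One can pass from the uniform probability vector on $[b]$ to that on $[a]$ by repeatedly moving mass from one coordinate to another that is at least as large. By the claim and symmetry,
\[
a^{-|L|}P(a,b)=\Psi\bigl(\tfrac1a,\dots,\tfrac1a,0,\dots,0\bigr)\ge\Psi\bigl(\tfrac1b,\dots,\tfrac1b\bigr)=b^{-|L|}P(b,b).
\]
Multiplying this by \eqref{eq:bip1} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:char}
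A graph is cross-bipartite swapping in $K_q$ if and only if it belongs to $\Z_q$.
\end{theorem}

\begin{proof}
Taking $\ba=\bb=\one_{[r]}$ in \eqref{eq:cross} gives \eqref{eq:swap} for $K_r$, so the condition is necessary.

Now let $H\in\Z_q$, and let $A,B\subseteq[q]$ have sizes $a$ and $b$. We may assume that $1\le a\le b$. Define $P$ as in Lemma~\ref{lem:bip} for $J=H\times K_2$. As observed in~\cite[Lemma~6.1]{LOS}, $Z_{H\times K_2}(\one_A,\one_B)\ge P(a,b)$. Indeed, choose $A'$ of size $a$ with $A\cap B\subseteq A'\subseteq B$. In a colouring with lists $A'$ and $B$, rename the colours of $A'\setminus A$ on the first side by those of $A\setminus B$. This is an injection into the proper colourings with lists $A$ and $B$.

An automorphism of $H\times K_2$ exchanges its two sides, so $P(a,b)=P(b,a)$. By Lemma~\ref{lem:bip} and the definition of $\Z_q$,
\[
P(a,b)\ge\sqrt{P(a,a)\,P(b,b)}\ge\hom(H,K_a)\hom(H,K_b)=Z_H(\one_A)\,Z_H(\one_B).\qedhere
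\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
Let $H$ be a $\Z_q$-blow-up of a bipartite graph and let $r\le q$. The blocks lie in $\Z_r$, so they are admissible for $K_r$ by Theorem~\ref{thm:char}. Lemma~\ref{lem:blocks} with $S=\emptyset$ gives \eqref{eq:swap} for $K_r$. Hence $H\in\Z_q$.

It remains to check that the listed blocks lie in $\Z_q$. Bipartite graphs satisfy \eqref{eq:swap} with equality, and odd cycles satisfy it by Lemma~\ref{lem:odd}. Disjoint unions and joins are blow-ups of two-vertex graphs, so cographs lie in $\Z_q$ by induction. Finally, a chordal graph $J$ has a vertex $v$ whose neighbours form a clique. With $m=\max(r-d_v,0)$,
\[
\hom(J,K_r)=m\hom(J-v,K_r)\quad\text{and}\quad\hom(J\times K_2,K_r)\ge m^2\hom((J-v)\times K_2,K_r).
\]
So chordal graphs also lie in $\Z_q$ by induction.
\end{proof}

\section{An entropy bound for dense graphs}\label{sec:entropy}

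We now prove the upper bound in Theorem~\ref{thm:dense}. Write $\Ent$ for Shannon entropy. We bound $\log\Lambda(H)$ by the dual total correlation of a random homomorphism, a quantity that Austin~\cite{Austin} used to study Gibbs measures. We estimate it by revealing vertices at random, as in correlation rounding~\cite{JKR}. The difficulty is that $\Omega$ may be arbitrarily large and $G$ may have zero entries. The following proposition deals with both.

\begin{proposition}\label{prop:local}
Let $G$ be antiferromagnetic, $d\ge1$ and $0<\theta\le1$. Let $X\in\Omega$ and $Y=(Y_1,\dots,Y_d)\in\Omega^d$ be random, with $\PP(X=x\mid Y)$ proportional to $\prod_iG(x,Y_i)$. Let $T\subseteq[d]$ contain each index independently with probability $\theta$, independently of $(X,Y)$, and let $Y_T=(Y_i)_{i\in T}$. Then
\[
\Ent(X\mid T,Y_T)-\Ent(X\mid Y)\le C\sqrt{d/\theta}.
\]
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dense} using Proposition~\ref{prop:local}]
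Suppose that $\hom(H,G)>0$, and choose $\sigma\colon V(H)\to\Omega$ with probability proportional to its weight. Then
\[
\log\hom(H,G)=\Ent(\sigma)+\mathcal E,\qquad\text{where}\quad\mathcal E=\sum_{uv\in E(H)}\EE\log G(\sigma_u,\sigma_v).
\]
Given $\sigma$, choose the values $\sigma'_v$ independently, each from the conditional law of $\sigma_v$ given $\sigma_{N(v)}$. For each edge $uv$, the pair $(\sigma_u,\sigma'_v)$ has the law of $(\sigma_u,\sigma_v)$. View $(\sigma,\sigma')$ as a random map on $H\times K_2$. Jensen's inequality gives
\[
\log\hom(H\times K_2,G)\ge\Ent(\sigma,\sigma')+2\mathcal E=\Ent(\sigma)+\sum_v\Ent(\sigma_v\mid\sigma_{N(v)})+2\mathcal E.
\]
Therefore
\begin{equation}\label{eq:dtc}
\log\frac{\hom(H,G)^2}{\hom(H\times K_2,G)}\le\Ent(\sigma)-\sum_v\Ent(\sigma_v\mid\sigma_{N(v)}).
\end{equation}

Give the vertices independent uniform times $\theta_v\in[0,1]$, independent of $\sigma$, and let $T_v$ be the set of neighbours of $v$ with earlier times. By the chain rule, and since conditioning reduces entropy, $\Ent(\sigma)\le\sum_v\Ent(\sigma_v\mid\theta_v,T_v,\sigma_{T_v})$. Given $\theta_v=\theta$, the set $T_v$ contains each neighbour of $v$ independently with probability $\theta$. So, by Proposition~\ref{prop:local}, the right-hand side of \eqref{eq:dtc} is at most
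\[
\sum_v\int_0^1C\sqrt{d_v/\theta}\,d\theta=2C\sum_v\sqrt{d_v}.\qedhere
\]
\end{proof}

\subsection{The cost of a family of functions}

For a nonnegative function $f$ on a finite set $R$, write $\overline f=f/\sum_{x\in R}f(x)$, with $\overline0=0$. For a family $\F$ of such functions and $a\colon R\to\RR_{\ge0}$, define
\[
\cost_a(\F)=\sum_{x\in R}\ \sup_{f\in\F}\ \overline{af}(x)\qquad\text{and}\qquad\cost(\F)=\sup_a\cost_a(\F).
\]
The first quantity is the Shtarkov sum of universal coding~\cite{Shtarkov}. We use the following properties.
\begin{itemize}
\item[(C1)] Cost is subadditive under unions. It does not increase if all members are multiplied by one fixed nonnegative function, or if each is multiplied by its own nonnegative constant.
\item[(C2)] If each member is multiplied by its own function with values in $[1,\kappa]$, then the cost grows by a factor of at most $\kappa$.
\item[(C3)] Adding finite sums of members to the family does not change the cost.
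\item[(C4)] If $R$ is covered by some subsets, then $\cost_a(\F)$ is at most the sum of the corresponding costs of the restrictions of $\F$ to these subsets.
\item[(C5)] Given points $\xi_x$ for $x\in R$, the family of all functions $x\mapsto\prod_{i=1}^k\|\xi_x-\eta_i\|^2$ has cost at most $2^k$.
\end{itemize}
The first two are immediate. Property (C3) holds because a normalised sum is a convex combination of the normalised summands, and (C4) holds because restriction decreases the normalising constant. For (C5) it suffices to consider finitely many members $f$, all with $af\ne0$. The matrix with columns $\overline{af}$ has block rank at most $2^k$ by Lemma~\ref{lem:clifford}, so Lemma~\ref{lem:trace}(2) applies.

The next lemma controls the zeros of $G$.

\begin{lemma}\label{lem:sparse}
Fix points $\xi_x$, $x\in R$, in a Euclidean space, and integers $d\ge1$ and $k\ge0$. Let $\F$ consist of the functions
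\[
x\mapsto\prod_{i=1}^d\min\bigl(1,\|\xi_x-\eta_i\|^2\bigr)
\]
for which each $\xi_x$ is within distance $7$ of $\eta_i$ for at most $k$ indices $i$. Then $\cost(\F)\le4d\cdot338^k$.
\end{lemma}

\begin{proof}
Fix $a$ and regard it as a measure on $R$. Let $B(x,t)=\{x'\in R:\|\xi_x-\xi_{x'}\|\le t\}$ and $R_1=R$. For $j=1,\dots,d+1$, as long as $R_j$ is nonempty, choose $x_j\in R_j$ to maximise $a(B(x_j,2))$ and put $R_{j+1}=R_j\setminus B(x_j,6)$. If the process stops early, put $R_{d+1}=\emptyset$. Then $R$ is covered by $R_{d+1}$ and the balls $B(x_j,6)$ with $j\le d$.

On $B(x_j,6)$, each $\eta_i$ at distance more than $7$ from $\xi_{x_j}$ contributes the factor $1$. There are $k'\le k$ other indices. For each of them, $u=\|\xi_x-\eta_i\|^2\le169$, so $u/169\le\min(1,u)\le u$. By (C1), (C2) and (C5), the restriction of $\F$ to this ball has cost at most $\sum_{k'\le k}338^{k'}\le2\cdot338^k$. As in (C4), this bounds the contribution of the ball to $\cost_a(\F)$.

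Now suppose that $a(R_{d+1})>0$, and put $m=a(B(x_{d+1},2))$. Let $f\in\F$, and let $A_i=\{x\in R:\|\xi_x-\eta_i\|<1\}$, so that $f=1$ outside $\bigcup_iA_i$. The $d+1$ centres are more than $6$ apart, so each $A_i$ meets at most one of the balls $B(x_j,2)$. Hence $f=1$ on one of these balls, and $\sum_Raf\ge m$ by the greedy choice. If $A_i$ contains a point $x\in R_{d+1}$, then $A_i\subseteq B(x,2)$, so $a(A_i)\le m$. Consequently,
\[
a(R_{d+1})\le dm+\sum_Raf\le(d+1)\sum_Raf.
\]
As $f\le1$, we get $\overline{af}(x)\le(d+1)a(x)/a(R_{d+1})$. So $R_{d+1}$ contributes at most $d+1$. In total, $\cost_a(\F)\le2d\cdot338^k+d+1\le4d\cdot338^k$.
\end{proof}

\subsection{Prediction from a sample of neighbours}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By \eqref{eq:dist}, the conditional law of $X$ given $Y$ is $\pi_Y=\overline{af_Y}$, where
\[
a(x)=c_x^d\qquad\text{and}\qquad f_Y(x)=\prod_{i=1}^d\|p_x-q_{Y_i}\|^2.
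\]
Let $Q$ be any measure on $\Omega$ of total mass at most $1$ that is determined by $(T,Y_T)$. Gibbs' inequality gives
\begin{equation}\label{eq:predict}
\Ent(X\mid T,Y_T)-\Ent(X\mid Y)\le\EE\log\frac{\pi_Y(X)}{Q(X)}.
\end{equation}

By (C5), there is a fixed $Q_0$ of mass at most $1$ with $\pi_Y\le2^dQ_0$ for all $Y$. If $\theta\le1/d$, then $d\le\sqrt{d/\theta}$, and $Q=Q_0$ suffices. So assume that $\theta>1/d$, in which case $1/\theta\le\sqrt{d/\theta}$. We use $Q_0$ when $T=\emptyset$. This event contributes at most $d(1-\theta)^d\le1/\theta$ to \eqref{eq:predict}.

For nonempty $T$, we change coordinates around a sampled point. For $o\in\Omega$, let $\Omega_o=\{x:p_x\ne q_o\}$, and for $x\in\Omega_o$ and $y\in\Omega$ put
\[
u_o(x,y)=\frac{800\,\|p_x-q_y\|^2}{\|p_x-q_o\|^2+\|q_y-q_o\|^2}.
\]
The kernel $2\langle z,z'\rangle/(\|z\|^2+\|z'\|^2)$ on nonzero vectors has diagonal $1$. It is positive semidefinite, since $1/(s+t)=\int_0^\infty e^{-\lambda s}e^{-\lambda t}\,d\lambda$. Represent it by unit vectors at the points $p_x-q_o$ and $q_y-q_o$, use a new orthogonal unit vector whenever $q_y=q_o$, and multiply all the vectors by $20$. We obtain vectors $\xi_x,\eta_y$ of norm $20$, depending on $o$, with
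\begin{equation}\label{eq:sphere}
u_o(x,y)=\|\xi_x-\eta_y\|^2=800-2\langle\xi_x,\eta_y\rangle.
\end{equation}

Let $\phi_1(u)=\log\max(1,u)$ and $\phi_2(u)=\max(0,50-u)$. Both are $1$-Lipschitz and map $[0,1600]$ into $[0,50]$. Put $\omega_i=1-\theta^{-1}\one[i\in T]$. For $j\in T$, define the cell and the sampling error of $j$ by
\begin{align*}
R_j&=\bigl\{x\in\Omega_{Y_j}:\|p_x-q_{Y_j}\|\le\|p_x-q_{Y_i}\|\text{ for all }i\in T\bigr\},\\
k_j&=\Bigl\lceil\,\max_{\ell\in[2]}\ \max_{x\in\Omega_{Y_j}}\Bigl|\sum_{i=1}^d\omega_i\,\phi_\ell\bigl(u_{Y_j}(x,Y_i)\bigr)\Bigr|\,\Bigr\rceil.
\end{align*}
The cell $R_j$ is determined by $(T,Y_T)$. Let $\F_{j,k}$ be the family of restrictions to $R_j$ of the functions $f_Y$, where $Y$ ranges over all extensions of the given $Y_T$ with $k_j=k$.

\begin{claim}\label{clm:cost}
We have $\cost(\F_{j,k})\le s_k:=4d(d+1)(338e^2)^k$.
\end{claim}

\begin{proof}[Proof of the claim]
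Write $o=Y_j$ and $u_i=u_o(x,Y_i)$. Then
\[
800^df_Y(x)=\prod_i\bigl(\|p_x-q_o\|^2+\|q_{Y_i}-q_o\|^2\bigr)\cdot\exp\Bigl(\sum_i\phi_1(u_i)\Bigr)\cdot\prod_i\min(1,u_i).
\]
Let $x\in R_j$ and $i\in T$. The triangle inequality gives $\|q_{Y_i}-q_o\|\le2\|p_x-q_{Y_i}\|$. So $u_i\ge160$ and $\phi_2(u_i)=0$. As $k_j=k$, it follows that $\sum_{i\in[d]}\phi_2(u_i)\le k$, and so $u_i\le49$ for at most $k$ indices. By \eqref{eq:sphere}, the third factor belongs to the family in Lemma~\ref{lem:sparse}.

The second factor lies between $e^{-k}$ and $e^k$ times the fixed function $\exp\bigl(\theta^{-1}\sum_{i\in T}\phi_1(u_i)\bigr)$. The first factor is a nonnegative combination of the $d+1$ fixed functions $\|p_x-q_o\|^{2t}$, $0\le t\le d$. The claim now follows from (C1)--(C3).
\end{proof}

Let $Q_{j,k}(x)=\sup_{f\in\F_{j,k}}\overline{af}(x)$ for $x\in R_j$. It is taken to be zero outside $R_j$, and identically zero if the family is empty. By Claim~\ref{clm:cost}, the measure
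\[
Q=\sum_{j\in T}\sum_{k\ge0}\frac{Q_{j,k}}{d\,2^{k+1}s_k}
\]
has mass at most $1$. Let $J\in T$ minimise $\|p_X-q_{Y_J}\|$, with ties broken by index. Since $f_Y(X)>0$ almost surely, we have $X\in R_J$, and hence $\pi_Y(X)\le Q_{J,k_J}(X)$. Thus
\[
\log\frac{\pi_Y(X)}{Q(X)}\le C\bigl(\log(2d)+k_J\bigr).
\]
It remains to show that $\EE\bigl[k_J\one[T\ne\emptyset]\bigr]\le C\sqrt{d/\theta}$.

Condition on $(X,Y)$, and renumber the indices in increasing order of $\|p_X-q_{Y_i}\|$, with the same tie-breaking rule. Then $J=\min T$. The terms with $i\le J$ contribute at most $50(J+1/\theta)$ to each sum in the definition of $k_J$, and $\EE\bigl[J\one[T\ne\emptyset]\bigr]\le1/\theta$.

Now condition also on $J=j$, which fixes the vectors in \eqref{eq:sphere}. The variables $\omega_i$ with $i>j$ are independent, with mean zero and variance at most $1/\theta$. Symmetrisation and the contraction principle~\cite[Lemma~6.3 and Theorem~4.12]{LT} give
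\[
\EE\max_{t\in A}\Bigl|\sum_{i>j}\omega_i\,g(t_i)\Bigr|\le4\,\EE\max_{t\in A}\Bigl|\sum_{i>j}\varepsilon_i\omega_it_i\Bigr|
\]
for any finite set $A$ of real vectors and any $1$-Lipschitz $g$ with $g(0)=0$, where the $\varepsilon_i$ are independent uniform signs. Take $g(t)=\phi_\ell(800+t)-\phi_\ell(800)$ and $t_i=-2\langle\xi_x,\eta_{Y_i}\rangle$. For each $\ell\in[2]$, we obtain
\[
\EE\max_x\Bigl|\sum_{i>j}\omega_i\,\phi_\ell\bigl(u_{Y_j}(x,Y_i)\bigr)\Bigr|\le50\,\EE\Bigl|\sum_{i>j}\omega_i\Bigr|+160\,\EE\Bigl\|\sum_{i>j}\varepsilon_i\omega_i\eta_{Y_i}\Bigr\|\le C\sqrt{d/\theta},
\]
where the last step follows by computing second moments. This gives the required bound on $k_J$, and \eqref{eq:predict} completes the proof.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} determines the supremum of $\Lambda(H)$ when $\tau(H)$ is given. When only the number $n$ of vertices is given, Theorem~\ref{thm:dense} places the largest value of $\log\Lambda(H)$ between $cn\log n$ and $Cn^{3/2}$. The coupling used for \eqref{eq:dtc} gives both sides of $H\times K_2$ the same marginals, so it gains nothing from bipartiteness. For this reason we expect the lower bound to have the correct order.

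\begin{conjecture}
There is an absolute constant $C$ such that $\Lambda(H)\le\prod_{v\in V(H)}(d_v+1)^C$ for every graph $H$.
\end{conjecture}

The proof of \eqref{eq:main} uses nothing about the blocks except admissibility. By Theorem~\ref{thm:char}, the inequality therefore remains true for $G=K_q$ if $\K^+$ is replaced by $\Z_q$ in the definition of $\tau(H)$. For general targets, any further example for the following question would enlarge $\K^+$ in the same way.

\begin{question}
Which connected graphs, other than complete graphs and odd cycles, are weighted cross-bipartite swapping in every antiferromagnetic graph?
\end{question}

\end{document}
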